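\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathfrak M}
\newcommand{\N}{\mathfrak N}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\irr}{\mathrm{irred}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\CON}{CON}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A short proof of Wang's theorem on $G_2$-instantons and\\ $Spin(7)$-instantons on product manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

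\begin{abstract}
Y.~Wang classified the $G_2$-instantons, projective $G_2$-instantons and $Spin(7)$-instantons on a pullback bundle over $Y\times S^1$, and described the topology of their moduli spaces. We give a short proof of the whole theorem under the original hypotheses. One Chern--Weil integral and a logarithm of the holonomy put every instanton in the form $B+\xi\,dt$, where $B$ solves the corresponding equation on $Y$ and $\xi$ is a parallel endomorphism in a fixed finite-dimensional ball. The topology of the moduli spaces is then read off from this formula.
\end{abstract}

\section{Introduction}

\subsection{Background and earlier work}

The gauge theories proposed in dimensions $6$, $7$ and $8$ by Donaldson--Thomas \cite{DT} and Donaldson--Segal \cite{DS} are related by taking products with a circle. For example, a Hermitian Yang--Mills connection of slope zero on a Calabi--Yau threefold $X$ pulls back to a $G_2$-instanton on $X\times S^1$; see \cite[Proposition 8]{SE1}. Wang \cite{Wang} found all the instantons on the pullback bundle, with no invariance assumption and for structures that may have torsion. He also determined how the two moduli spaces are related. This note reproves his result, which is Theorem \ref{main} below. No lemma of \cite{Wang} is assumed.

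Several ingredients have earlier sources. The energy identity of Section \ref{sec CW} is of a standard type \cite{Tian}. Lewis \cite{Lewis} used such an identity to force $Spin(7)$-instantons on a Calabi--Yau fourfold to be Hermitian Yang--Mills, and S\'a Earp \cite{SE2} studied pullback bundles over associative fibrations by related methods. Galt and Ma \cite{GM} treat dimension reduction on more general products with a parallel form of codimension $4$, under a topological condition on the bundle. We have not been able to compare their proofs with ours, and we claim no priority for the Chern--Weil step or for the use of holonomy. Connections of the form $B+\xi\,dt$ are the familiar Wilson lines. Our contribution is to derive the entire theorem, including its topological part, from this normal form.

Sections \ref{sec structures}--\ref{sec moduli} fix the terminology, which follows \cite{Wang}. All data are smooth, and all connections and gauges are unitary. The base $Y$ is closed and connected (connectedness is used tacitly in \cite{Wang}). We put $S^1=\R/2\pi\Z$, with coordinate $t$; the length of the circle plays no role. The product $Y\times S^1$ has the product metric and the orientation $dt\wedge\vol_Y$, and $\pi$ is its projection to $Y$.

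\subsection{Structures on the base and on the product}\label{sec structures}

\begin{Def}
An \emph{$SU(3)$-structure} $(J,g_X,\omega,\Omega)$ on a $6$-manifold $X$ consists of an almost Hermitian structure $(J,g_X,\omega)$ and a $(3,0)$-form $\Omega$ with $\frac16\omega^3=\frac14\re\Omega\wedge\im\Omega$. It is \emph{half-closed} if $d\re\Omega=0$. It is \emph{Calabi--Yau} if, in addition, $(J,\omega)$ is K\"ahler and $\Omega$ is holomorphic.

A \emph{$G_2$-structure} on a $7$-manifold $M$ is a $3$-form $\phi$ which at each point equals
\[
e^{127}+e^{347}+e^{567}+e^{135}-e^{146}-e^{236}-e^{245}
\]
in some coframe. Such coframes are declared oriented and orthonormal. We put $\psi=\star\phi$, and call $\phi$ \emph{co-closed} if $d\psi=0$.
\end{Def}

The product $G_2$-structure on $X\times S^1$ and the product $Spin(7)$-structure on $M\times S^1$ are given, respectively, by
\begin{equation}\label{products}
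\phi=dt\wedge\omega+\re\Omega,\quad \psi=\tfrac12\omega^2-dt\wedge\im\Omega
\qquad\text{and}\qquad
\Psi=dt\wedge\phi+\psi .
\end{equation}

\subsection{Iso-trivial connections}

Let $E\to Y$ be a Hermitian vector bundle of rank $m$. A gauge $u$ acts on connections by $d_{u(A)}=u^{-1}\circ d_A\circ u$, so that $v(u(A))=(uv)(A)$. The \emph{stabilizer} $\Gamma_A$ is the group of $A$-parallel gauges, and $A$ is \emph{irreducible} if $\Gamma_A=U(1)\cdot\Id$. We use the same letter for an object on $Y$ and for its pullback.

\begin{Def}
Let $B$ be a connection on $E$. A \emph{$B$-admissible broken gauge} is a gauge $u$ of $\pi^*E$ over $Y\times[0,2\pi]$ such that $u(0)=\Id$, $u(2\pi)\in\Gamma_B$, and $u^{-1}\partial_tu$ descends smoothly to $Y\times S^1$. A connection on $\pi^*E\to Y\times S^1$ is \emph{iso-trivial with respect to $B$} if it equals $u(B)$ for some such $u$.
\end{Def}

\subsection{The instanton equations}

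\begin{Def}
A connection $B$ over $X$ is \emph{Hermitian Yang--Mills of slope $\mu\in\R$} if $F_B$ has type $(1,1)$ and $\frac{i}{2\pi}F_B\lrcorner\omega=\mu\,\Id$. Here $(F_B\lrcorner\omega)\vol_X=\frac12F_B\wedge\omega^2$.

On a manifold with a $G_2$-structure, $A$ is a \emph{$G_2$-instanton} if $F_A\wedge\psi=0$. It is a \emph{projective $G_2$-instanton} if $\frac{i}{2\pi}\star(F_A\wedge\psi)=\theta\,\Id$ for a real harmonic $1$-form $\theta$.

On a manifold with a $Spin(7)$-structure, $A$ is a \emph{$Spin(7)$-instanton} if $F_A\wedge\Psi=-\star F_A$.
\end{Def}

\subsection{Moduli spaces and their metrics}\label{sec moduli}

Let $|\cdot|$ be the pointwise Hilbert--Schmidt norm, and let $\|\cdot\|$ be its supremum over the manifold. Every set of gauge equivalence classes of connections is topologized by
\[
d([A],[A'])=\inf_g\|A-g(A')\|,
\]
where $g$ runs over all gauges. Lemma \ref{transport} confirms that $d$ is a metric.

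A parallel endomorphism is determined by its value at one point, so $\Gamma_B$ is compact. Hence $\inf_{g\in\Gamma_B}\|a-gbg^{-1}\|$ is a metric on the set $\CON(\Gamma_B)$ of conjugacy classes of $\Gamma_B$.

When $X$ is K\"ahler, put $\deg E=\frac{1}{2\mathrm{Vol}(X)}\int_Xc_1(E)\wedge\omega^2$. Every Hermitian Yang--Mills connection on $E$ then has slope $\deg E/m$. Let $\M^{AG}$ be the set of isomorphism classes of $[\omega]$-slope-stable holomorphic structures on $E$. The Donaldson--Uhlenbeck--Yau theorem \cite{D1,D2,UY} (see also \cite{LT}) says the following.
\begin{itemize}
\item A holomorphic structure on $E$ is poly-stable if and only if it is isomorphic to one induced by a Hermitian Yang--Mills connection.
\item The map $B\mapsto\bar\partial_B$ induces a bijection from the gauge classes of irreducible Hermitian Yang--Mills connections onto $\M^{AG}$.
\end{itemize}
As in \cite{Wang}, this is needed only for the algebro-geometric restatement in part 5 below.

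\subsection{Main statement}

We treat three cases together. The table says what \emph{base instanton} and \emph{instanton} mean in each, with respect to the structures \eqref{products}. HYM stands for Hermitian Yang--Mills.

\begin{center}
\small
\begin{tabular}{c|l|l|l}
 & base $Y$ & base instanton on $E$ & instanton on $\pi^*E$\\ \hline
$\mathbb{I}$ & $X$, half-closed & HYM of slope $0$ & $G_2$-instanton\\
$\mathbb{II}$ & $M$, co-closed & $G_2$-instanton & $Spin(7)$-instanton\\
$\mathbb{III}$ & $X$, half-closed, $H^1(X,\R)=0$ & HYM of any slope & projective $G_2$-instanton
\end{tabular}
\end{center}

Let $\N$ be the moduli space of base instantons on $E\to Y$, and $\M$ that of instantons on $\pi^*E\to Y\times S^1$. Let $\N^{\irr}$ and $\M^{\irr}$ be their irreducible parts.

\begin{thm}[{Wang \cite[Theorem 1.17]{Wang}}]\label{main}
The following hold in each of the cases $\mathbb{I}$, $\mathbb{II}$, $\mathbb{III}$.
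\begin{enumerate}
\item $\pi^*E$ admits an instanton if and only if $E$ admits a base instanton.
\item The instantons on $\pi^*E$ are exactly the connections that are iso-trivial with respect to a base instanton.
\item Restriction to $Y\times\{0\}$ defines a continuous surjection $\rho:\M\to\N$. For each $[B]\in\N$, the fiber $\rho^{-1}([B])$ is homeomorphic to $\CON(\Gamma_B)$.
\item $\M^{\irr}=\rho^{-1}(\N^{\irr})$, and this space is homeomorphic to $S^1\times\N^{\irr}$.
\end{enumerate}
For a Calabi--Yau base $X$, there is the following consequence.
\begin{enumerate}
\setcounter{enumi}{4}
\item In case $\mathbb{I}$, an instanton exists if and only if $\deg E=0$ and $E$ has a poly-stable holomorphic structure. In case $\mathbb{III}$, one exists if and only if $E$ has a poly-stable holomorphic structure. In case $\mathbb{I}$ with $\deg E=0$, and in case $\mathbb{III}$, the set $\M^{\irr}$ is in bijection with $S^1\times\M^{AG}$.
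\end{enumerate}
\end{thm}

\begin{rmk}
The proof gives slightly more. A genuine gauge on $Y\times S^1$ takes any instanton to a $t$-independent one, $B+\xi\,dt$ with $d_B\xi=0$. Also, the homeomorphism in part 4 is bi-Lipschitz.
\end{rmk}

\subsection{Ideas of the proof}

Step 1. Iso-triviality means that the curvature has no $dt$-component. For an instanton, the squared $L^2$ norm of that component is a characteristic number, which vanishes on a pullback bundle. This replaces the study of the Chern--Simons flow in \cite{Wang}, and one computation covers all three cases.

Step 2. An iso-trivial connection is classified by $B$ and by its holonomy around the circle, which lies in $\Gamma_B$. Each $h\in\Gamma_B$ has a parallel logarithm $2\pi\xi$, and is therefore realized by $B+\xi\,dt$. In \cite{Wang}, $h$ is realized by a path of automorphisms that avoids the roots of a determinant and is made unitary with an analytic matrix square root. That construction is no longer needed.

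Step 3. The logarithms can be chosen in a compact ball. Both $\rho^{-1}([B])$ and $\CON(\Gamma_B)$ are quotients of this ball by the same relation, so they are homeomorphic. No separate continuity argument is required in either direction. On the irreducible part, $\xi$ is a scalar and the product structure is explicit.

Section \ref{sec iso} deals with iso-trivial connections in general. Section \ref{sec CW} proves parts 1 and 2, and Section \ref{sec top} proves the rest.

\section{Iso-trivial connections and their holonomy}\label{sec iso}

We regard connections and gauges over $Y\times S^1$ as $2\pi$-periodic objects over $Y\times\R$. Write $A=A_t+\chi\,dt$, where $A_t$ is the restriction of $A$ to $Y\times\{t\}$. Then
\begin{equation}\label{split}
F_A=F_{A_t}+dt\wedge\beta_A,\qquad \beta_A=\partial_tA_t-d_{A_t}\chi .
\end{equation}
Let $u_A$ be the gauge over $Y\times\R$ that solves the linear equation
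\[
\partial_tu_A=u_A\chi,\qquad u_A(0)=\Id,
\]
and put $h_A=u_A(2\pi)$. Thus $h_A(y)^{-1}$ is the holonomy of $A$ around $\{y\}\times S^1$. Since $\chi$ is periodic, uniqueness of solutions gives
\begin{equation}\label{floquet}
u_A(t+2\pi)=h_A\,u_A(t).
\end{equation}

The next proposition is the usual temporal gauge argument; compare \cite[Proposition 2.4 and Lemma 3.2]{Wang}.

\begin{prop}\label{classify}
\begin{enumerate}
\item[(a)] $A$ is iso-trivial if and only if $\beta_A=0$. In that case $A=u_A(A_0)$ and $h_A\in\Gamma_{A_0}$.
\item[(b)] Let $A$ and $A'$ be iso-trivial. Then $s\mapsto s(0)$ is a bijection from the gauges $s$ over $Y\times S^1$ with $s(A)=A'$ onto the gauges $g$ over $Y$ with
\[
g(A_0)=A'_0,\qquad g^{-1}h_Ag=h_{A'} .
\]
\end{enumerate}
\end{prop}

\begin{proof}
(a) If $A=u(B)$, then $F_A=u^{-1}F_Bu$ has no $dt$-component. Conversely, suppose $\beta_A=0$. The connection $C=u_A^{-1}(A)$ over $Y\times\R$ has no $dt$-component, so
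\[
\partial_tC_t=\beta_C=u_A\beta_Au_A^{-1}=0.
\]
Hence $C=A_0$, that is, $A=u_A(A_0)$. At $t=2\pi$ this gives $h_A(A_0)=A_{2\pi}=A_0$. Since $u_A^{-1}\partial_tu_A=\chi$ is periodic, $u_A$ is $A_0$-admissible.

(b) Write a gauge over $Y\times\R$ as $s=u_A^{-1}g\,u_{A'}$. By (a), $s(A)=A'$ is equivalent to $g(A_0)=A_0'$ over $Y\times\R$. The $dt$-component of this equation is $g^{-1}\partial_tg=0$. So it says that $g=s(0)$ is a gauge over $Y$ taking $A_0$ to $A_0'$. By \eqref{floquet},
\[
s(t+2\pi)=u_A(t)^{-1}\,(h_A^{-1}g\,h_{A'})\,u_{A'}(t).
\]
Thus $s$ is periodic exactly when $h_A^{-1}g\,h_{A'}=g$.
\end{proof}

\begin{cor}\label{irred}
An iso-trivial connection $A$ is irreducible if and only if $A_0$ is irreducible.
\end{cor}

\begin{proof}
By Proposition \ref{classify}(b), restriction to $t=0$ identifies $\Gamma_A$ with the centralizer of $h_A$ in $\Gamma_{A_0}$. If $\Gamma_{A_0}$ consists of scalars, so does this centralizer. If the centralizer consists of scalars, then its element $h_A$ is a scalar, and so the centralizer is all of $\Gamma_{A_0}$.
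\end{proof}

For a connection $B$ on $E$, let $K_B$ be the set of $B$-parallel skew-adjoint endomorphisms $\xi$ with $\|\xi\|\le\sqrt m/2$. It is a closed ball in a finite-dimensional space, hence compact.

\begin{lem}\label{log}
If $\xi$ is $B$-parallel and skew-adjoint, then $B+\xi\,dt$ is iso-trivial with respect to $B$, and $h_{B+\xi dt}=\exp(2\pi\xi)$. Every $h\in\Gamma_B$ equals $\exp(2\pi\xi)$ for some $\xi\in K_B$.
\end{lem}

\begin{proof}
For $A=B+\xi\,dt$ we have $\beta_A=-d_B\xi=0$ and $u_A=\exp(t\xi)$. This gives the first assertion.

Since $h$ is parallel, its eigenvalues are constant on $Y$. Write the distinct ones as $e^{2\pi i\theta_j}$ with $|\theta_j|\le\frac12$. The orthogonal projections $\Pi_j$ onto the eigenspaces are polynomials in $h$ with constant coefficients, so they are parallel. Take $\xi=\sum_j i\theta_j\Pi_j$.
\end{proof}

\section{The Chern--Weil integral and proof of Theorem \ref{main}, parts 1 and 2}\label{sec CW}

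We use one standard fact of $G_2$ linear algebra \cite[\S2.6]{Bryant}. For a $2$-form $\alpha$,
\begin{equation}\label{g2}
\alpha\wedge\psi=0\quad\Longleftrightarrow\quad\alpha\wedge\phi=-\star\alpha .
\end{equation}
Put $H=\re\Omega$ in cases $\mathbb{I}$ and $\mathbb{III}$, and $H=\psi$ in case $\mathbb{II}$. By hypothesis, $H$ is a closed form on $Y$, of degree $\dim Y-3$.

\begin{lem}\label{algebra}
\begin{enumerate}
\item[(a)] Every instanton $A$ satisfies $F_{A_t}\wedge H=-\star_Y\beta_A$.
\item[(b)] A connection $B$ on $E$ is a base instanton if and only if its pullback is an instanton.
\end{enumerate}
\end{lem}

\begin{proof}
Write $F=F_{A_t}$ and $\beta=\beta_A$, so that $\star F_A=dt\wedge\star_YF+\star_Y\beta$.

Case $\mathbb{II}$. The terms without $dt$ in $F_A\wedge\Psi=-\star F_A$ give (a). For a pullback, $\beta=0$, and the whole equation reads $F\wedge\psi=0$ and $F\wedge\phi=-\star_YF$. By \eqref{g2}, this is the $G_2$-instanton equation.

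Cases $\mathbb{I}$ and $\mathbb{III}$. If $H^1(X,\R)=0$, the K\"unneth and Hodge theorems show that the harmonic $1$-forms on $X\times S^1$ are the constant multiples of $dt$. So the instanton equation is
\begin{equation}\label{proj}
\tfrac{i}{2\pi}F_A\wedge\psi=\mu\,\vol_X\,\Id,
\end{equation}
where $\mu=0$ in case $\mathbb{I}$, and $\mu$ is any real constant in case $\mathbb{III}$. We have $\omega\wedge\Omega=0$, and hence $\omega\wedge\psi=3\vol_X$. Therefore $\alpha=F_A+\frac{2\pi i\mu}{3}\,\omega\,\Id$ satisfies $\alpha\wedge\psi=0$. By \eqref{g2}, $\alpha\wedge\phi=-\star\alpha$. Since $\omega\wedge\re\Omega=0$, the terms without $dt$ in this identity give (a).

For a pullback, \eqref{products} turns \eqref{proj} into the two equations
\[
\tfrac{i}{2\pi}F\lrcorner\omega=\mu\,\Id,\qquad F\wedge\im\Omega=0 .
\]
The second is $F^{0,2}\wedge\Omega=F^{2,0}\wedge\bar\Omega$. Its two sides have different types, so it holds exactly when $F$ has type $(1,1)$. This proves (b).
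\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}, parts 1 and 2}]
Since $H$ is closed, Chern--Weil theory and Stokes' theorem show that $\int_{Y\times S^1}\Tr(F_A\wedge F_A)\wedge H$ is the same for all connections $A$ on $\pi^*E$. For a pullback connection the integrand contains no $dt$, so the common value is $0$. For an instanton, \eqref{split} and Lemma \ref{algebra}(a) now give
\[
0=2\int_{Y\times S^1} dt\wedge\Tr(\beta_A\wedge F_{A_t}\wedge H)
=-2\int_{Y\times S^1} dt\wedge\Tr(\beta_A\wedge\star_Y\beta_A)
=2\int_{Y\times S^1}|\beta_A|^2 .
\]
The last equality holds because $\beta_A$ is skew-adjoint. Thus every instanton is iso-trivial, by Proposition \ref{classify}(a).

If $A=u(B)$ is iso-trivial, then $B=A_0$ and $F_A=u^{-1}F_Bu$. The instanton equations are pointwise conditions on the curvature and are invariant under conjugation. So, by Lemma \ref{algebra}(b), $A$ is an instanton if and only if $B$ is a base instanton. This proves part 2. Part 1 follows from part 2 and Lemma \ref{algebra}(b).
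\end{proof}

\section{Topology of the moduli: proof of Theorem \ref{main}, parts 3, 4 and 5}\label{sec top}

We first record two standard facts. The second is the uniform-norm version of the separation property in \cite[\S4.2]{DK}; compare also \cite[Lemma 5.4]{Wang}.

\begin{lem}\label{transport}
Let $A$ and $A'$ be connections on a Hermitian bundle over a closed connected Riemannian manifold. Let $P_\gamma$ and $P'_\gamma$ be their parallel transports along a piecewise smooth path $\gamma$.
\begin{enumerate}
\item[(a)] $|P_\gamma-P'_\gamma|\le\mathrm{length}(\gamma)\,\|A-A'\|$.
\item[(b)] If $d([A],[A'])=0$, then $[A]=[A']$. In particular, $\M$ is Hausdorff.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Along $\gamma$, the derivative of $P^{-1}P'$ is $P^{-1}(A-A')(\dot\gamma)P'$. Integrate, and use that $P$ and $P'$ are unitary.

(b) Suppose $\|A-g_j(A')\|\to0$. Fix a point $x_0$, and pass to a subsequence with $g_j(x_0)\to g_0$. Along a path $\gamma$ from $x_0$ to $x$, the transport of $g_j(A')$ is $g_j(x)^{-1}P'_\gamma\,g_j(x_0)$. By (a), this tends to $P_\gamma$. Hence $g_j(x)$ converges to
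\[
g(x)=P'_\gamma\,g_0\,P_\gamma^{-1},
\]
and this expression is therefore independent of $\gamma$. Using paths that end with a radial segment in a chart, we see that $g$ is smooth. The formula says that $g$ intertwines the two parallel transports, so $A=g(A')$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}, part 3}]
By part 2, $\rho([A])=[A_0]$ lies in $\N$. Restriction commutes with gauge transformations and does not increase $\|\cdot\|$, so $\rho$ is well defined and $1$-Lipschitz. Pullback connections show that it is surjective.

Fix a base instanton $B$. By Lemma \ref{log} and part 2, we have two continuous maps
\[
\begin{aligned}
p&:K_B\to\rho^{-1}([B]), & p(\xi)&=[B+\xi\,dt],\\
q&:K_B\to\CON(\Gamma_B), & q(\xi)&=[\exp(2\pi\xi)].
\end{aligned}
\]
Lemma \ref{log} says that $q$ is onto. To see that $p$ is onto, let $\rho([A])=[B]$. After applying a $t$-independent gauge, we may assume $A_0=B$. Choose $\xi\in K_B$ with $\exp(2\pi\xi)=h_A$. Then $[A]=p(\xi)$, by Proposition \ref{classify}(b) with $g=\Id$. The same proposition shows that
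\[
p(\xi)=p(\xi')\quad\Longleftrightarrow\quad q(\xi)=q(\xi').
\]
A continuous surjection from a compact space to a Hausdorff space is a quotient map. Thus $p$ and $q$ are quotient maps with the same fibers, and their targets are homeomorphic.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}, parts 4 and 5}]
Corollary \ref{irred} gives $\M^{\irr}=\rho^{-1}(\N^{\irr})$. For an irreducible instanton $A$, we therefore have $h_A=z_A\Id$ with $z_A\in U(1)$. By Proposition \ref{classify}(b), the map
\[
\tau:\M^{\irr}\to U(1)\times\N^{\irr},\qquad\tau([A])=(z_A,[A_0]),
\]
is well defined and injective. By Lemma \ref{log} and part 2, it is onto, with
\[
\tau^{-1}(e^{2\pi i\theta},[B])=[B+i\theta\,\Id\,dt]\qquad\text{for every }\theta\in\R .
\]
Apply Lemma \ref{transport}(a) to a circle $\{y\}\times S^1$. Since $z_A$ is gauge invariant, we get
\[
\sqrt m\,|z_A-z_{A'}|\le2\pi\,d([A],[A']).
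\]
As $\rho$ is also Lipschitz, $\tau$ is Lipschitz. In the other direction, $t$-independent gauges give
\[
d\big([B+i\theta\,\Id\,dt],[B'+i\theta'\,\Id\,dt]\big)\le d([B],[B'])+\sqrt m\,|\theta-\theta'| .
\]
Any $z,z'\in U(1)$ can be written as $e^{2\pi i\theta},e^{2\pi i\theta'}$ with $|\theta-\theta'|\le\frac14|z-z'|$. So $\tau^{-1}$ is Lipschitz too, and part 4 is proved.

Finally, let $X$ be Calabi--Yau. The base instantons in case $\mathbb{III}$ are all the Hermitian Yang--Mills connections on $E$, and each has slope $\deg E/m$. The base instantons in case $\mathbb{I}$ are the same connections if $\deg E=0$, and there are none otherwise. Part 5 now follows from parts 1 and 4 and the Donaldson--Uhlenbeck--Yau theorem, as stated in Section \ref{sec moduli}.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Bryant} R.L. Bryant. \emph{Some remarks on $G_2$-structures}. Proceedings of G\"okova Geometry-Topology Conference 2005, 75--109.

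\bibitem{D1} S.K. Donaldson. \emph{Anti self-dual Yang--Mills connections over complex algebraic surfaces and stable vector bundles}. Proc. London Math. Soc. 50 (1985), 1--26.

\bibitem{D2} S.K. Donaldson. \emph{Infinite determinants, stable bundles and curvature}. Duke Math. J. 54 (1987), 231--247.

\bibitem{DK} S.K. Donaldson, P.B. Kronheimer. \emph{The Geometry of Four-Manifolds}. Oxford University Press, 1990.

\bibitem{DS} S.K. Donaldson, E. Segal. \emph{Gauge theory in higher dimensions, II}. Surv. Differ. Geom. 16 (2011), 1--41.

\bibitem{DT} S.K. Donaldson, R.P. Thomas. \emph{Gauge theory in higher dimensions}. In: The Geometric Universe, Oxford University Press, 1998, 31--47.

\bibitem{GM} D. Galt, L. Ma. \emph{Dimension reduction of generalized ASD instantons}. Preprint (cited from memory).

\bibitem{Lewis} C. Lewis. \emph{$Spin(7)$ instantons}. D.Phil. thesis, University of Oxford, 1998.

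\bibitem{LT} M. L\"ubke, A. Teleman. \emph{The Kobayashi--Hitchin Correspondence}. World Scientific, 1995.

\bibitem{SE1} H.N. S\'a Earp. \emph{$G_2$-instantons over asymptotically cylindrical manifolds}. arXiv:1101.0880.

\bibitem{SE2} H.N. S\'a Earp. \emph{Generalised Chern--Simons theory and $G_2$-instantons over associative fibrations}. SIGMA 10 (2014), 083.

\bibitem{Tian} G. Tian. \emph{Gauge theory and calibrated geometry, I}. Ann. of Math. 151 (2000), 193--268.

\bibitem{UY} K. Uhlenbeck, S.T. Yau. \emph{On the existence of Hermitian-Yang-Mills connections in stable vector bundles}. Comm. Pure Appl. Math. 39 (1986), S257--S293.

\bibitem{Wang} Y. Wang. \emph{Moduli spaces of $G_2$-instantons and $Spin(7)$-instantons on product manifolds}. arXiv:1803.05899.

\end{thebibliography}
\end{document}
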